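# The small-mass limit of the quasi-potential by time reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerrai and Salins proved that the quasi-potential $V_\mu$ of a damped stochastic wave equation with mass $\mu$ converges to the quasi-potential $V$ of the stochastic heat equation, in the sense that $\inf_N V_\mu\to\inf_N V$ for every closed set $N$. We give a short elementary proof of the stronger statement $(1+C\mu)^{-1}V\le V_\mu\le(1+C\mu)V$. The order $\mu$ is optimal, and the nonlinearity need not be differentiable. We also give a short proof of the application to exit times and exit places.

## 1. The result

### Setting

Let $H$ be a real Hilbert space with norm $|\cdot|$ and orthonormal basis $(e_k)$. Let $\Lambda e_k=\alpha_ke_k$, where $0<\alpha_1\le\alpha_2\le\cdots$, and let $H^s$ be the associated scale of spaces, with $|x|_s^2=\sum_k\alpha_k^sx_k^2$. The main example is $H=L^2(D)$ with $-\Lambda$ the Dirichlet Laplacian. We assume:

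* **(A1)** $Qe_k=\lambda_ke_k$, where $c^{-1}\alpha_k^{-\beta}\le\lambda_k\le c\,\alpha_k^{-\beta}$ for some $c\ge1$ and $\beta\ge0$.
* **(A2)** $B:H\to H$ is Lipschitz, $B(0)=0$, and $B$ maps $H^{2\beta}$ to itself with Lipschitz constant $\gamma<\alpha_1$.

For $\mu\ge0$ and $\psi\in L^2(0,T;H)$, let $u$ be the mild solution of
$$
\mu u''+u'+\Lambda u=B(u)+Q\psi \tag{1}
$$
started from rest, meaning that $u(0)=0$ and, if $\mu>0$, $u'(0)=0$. The quasi-potential is
$$
V_\mu(x)=\inf\Big\{\tfrac12\int_0^T|\psi|^2\,dt:\ T>0,\ u(T)=x\Big\},\qquad V=V_0 .
$$
The final velocity is free. Thus, for $\mu>0$, this is the function $V_\mu(x)=\inf_{y\in H^{-1}}V^\mu(x,y)$ of [CS16]. We write $V_\mu(N)=\inf_{x\in N}V_\mu(x)$.

**Theorem 1.** *Assume (A1) and (A2), and fix $\mu_0>0$ with $\gamma(\alpha_1^{-1}+\mu_0)<1$. There is a constant $C=C(\alpha_1,\gamma,c,\mu_0)$ such that*
$$
\frac{V(x)}{1+C\mu}\le V_\mu(x)\le(1+C\mu)\,V(x)\qquad\text{for all }x\in H,\ 0\le\mu\le\mu_0 .
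$$
*These quantities are finite exactly when $x\in H^{1+2\beta}$. In particular, for every set $N\subset H$,*
$$
\lim_{\mu\to0}\ \inf_{x\in N}V_\mu(x)=\inf_{x\in N}V(x). \tag{2}
$$

### Previous results

The finite-dimensional problem was studied by Freidlin [F] and by Chen and Freidlin [CF]. For infinite-dimensional gradient systems, Cerrai and Salins [CS14] computed the quasi-potentials and found $V_\mu=V$.

For non-gradient systems, the main theorem of Cerrai and Salins [CS16, formula (1.4), Corollary 7.4 and Theorem 8.2] is (2) for closed $N$. Their Hypotheses 1 and 2 imply (A1) and (A2); note that boundedness of their $Q$ forces $\beta\ge0$. They also require $B$ to be differentiable on $H^{2\beta}$, and to have Lipschitz constant below $\alpha_1$ on every $H^s$ with $0\le s\le1+2\beta$.

Their proof evaluates the wave and heat actions on the same path. The difference involves derivatives that the relevant paths need not have. To handle this, Sections 4–8 of [CS16] develop controllability estimates, a regularity bootstrap, existence of minimizers, continuity of $V_\mu$ uniformly in $\mu$, and separate regularizations in time and space.

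The survey [CFS] follows the same route, and I know of no other proof. Later work treats different questions, such as the joint small-mass and small-noise limit [CX] and convergence rates for solutions [BL].

### What is new

We compare two different paths, chosen to have *the same forcing after time reversal*. Reversal turns the prescribed endpoint into an initial condition, so the new path is obtained by solving a linear initial value problem. One computation then gives both inequalities. It uses no compactness, minimizers or regularization, and no result of [CS16].

The conclusion is also stronger:

* The error is uniform and multiplicative, and has the optimal order $\mu$.
* The set $N$ is arbitrary.
* No assumption on $B$ is needed in spaces smoother than $H^{2\beta}$.
* Differentiability of $B$ is not needed, as anticipated in [CS16, Remark 2.2].

Time reversal itself is the classical way to compute quasi-potentials of gradient systems [FW, Chapter 4], [CS14]. The energy identities below are standard; versions appear in [CS14] and [CS16, Lemma 6.1]. The new step is to use them to transfer an arbitrary path from one mass to another.

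Section 2 contains the entire proof of Theorem 1. Section 3 shows that the rate is optimal, and Section 4 treats the exit problem.

## 2. Proof of Theorem 1

Let $X$ be $H^{2\beta}$ with the equivalent norm $|x|_X=|Q^{-1}x|$. Then $B$ is Lipschitz on $X$ with constant $L\le c^2\gamma$. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(0,\infty;X)$. Constants $C$ in this section depend only on $\alpha_1,\gamma,c,\mu_0$.

For $\mu\ge0$, define
$$
P_\mu^\pm v=\mu v''\pm v'+\Lambda v,
$$
coordinate by coordinate, in the sense of distributions on $(0,\infty)$. The time-reversed paths and their action are
$$
\mathcal A_\mu=\{v\in W^{1,2}(0,\infty;X):\ P_\mu^-v\in L^2(0,\infty;X)\},\qquad
J_\mu(v)=\tfrac12\|P_\mu^-v-B(v)\|^2 .
$$
If $\mu>0$, each coordinate of $v\in\mathcal A_\mu$ lies in $W^{2,2}(0,\infty)$, so $v'(0)$ is defined coordinatewise. If $\mu=0$, every term carrying a factor $\mu$ is read as zero.

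**Lemma 2 (energy).** *Let $v\in\mathcal A_\mu$, and put $x=v(0)$, $f=P_\mu^-v$ and $h=P_\mu^+v$. Then*
$$
\|f\|^2=\|h\|^2+2|\Lambda^{1/2}x|_X^2+2\mu|v'(0)|_X^2, \tag{3}
$$
$$
\|v'\|\le\|f\|,\qquad \|v\|\le(\alpha_1^{-1}+\mu)\|f\|, \tag{4}
$$
*and, if $\mu\le\mu_0$,*
$$
\|f\|^2\le CJ_\mu(v). \tag{5}
$$
*In particular, $x\in H^{1+2\beta}$. Conversely, for every $x\in H^{1+2\beta}$ and $h\in L^2(0,\infty;X)$, there is $v\in\mathcal A_\mu$ with $P_\mu^+v=h$, $v(0)=x$ and $\mu v'(0)=0$.*

*Proof.* Fix a coordinate, drop its index, and put $y=v'(0)$. Both $v$ and $\mu v'$ vanish at infinity. Multiplying $f=\mu v''-v'+\alpha v$ by $-v'$ and by $v-\mu v'$ gives
$$
-\int_0^\infty fv'=\int_0^\infty (v')^2+\tfrac12(\alpha x^2+\mu y^2),
$$
$$
\int_0^\infty f\,(v-\mu v')=\alpha\int_0^\infty v^2+\tfrac12(x-\mu y)^2+\tfrac12\mu\alpha x^2 .
$$
Since $h=f+2v'$, the first identity gives the scalar form of (3). By Cauchy–Schwarz, it also gives $\|v'\|_2\le\|f\|_2$. The second identity then gives
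$$
\alpha\|v\|_2^2\le\|f\|_2\big(\|v\|_2+\mu\|f\|_2\big),
$$
which implies $\|v\|_2\le(\alpha^{-1}+\mu)\|f\|_2$. Summing squares with weights $\lambda_k^{-2}$ proves (3) and (4).

We may instead sum with weights $\alpha_k^{2\beta}$. By (A2), the norm of $B(v)$ in $L^2(0,\infty;H^{2\beta})$ is then at most $\gamma(\alpha_1^{-1}+\mu_0)<1$ times the norm of $f$. The triangle inequality and equivalence of norms give (5).

For the converse, solve the initial value problem in each coordinate. The roots of $\mu s^2+s+\alpha_k$ have negative real part, so the solution lies in $W^{2,2}(0,\infty)$, or in $W^{1,2}(0,\infty)$ if $\mu=0$. The scalar forms of (3) and (4) therefore apply. Summing them shows that $v\in\mathcal A_\mu$. ∎

**Lemma 3 (time reversal).** *For $\mu\ge0$ and $x\in H$,*
$$
V_\mu(x)=\inf\{J_\mu(v):\ v\in\mathcal A_\mu,\ v(0)=x\}.
$$

*Proof.* Let $u$ solve (1) from rest on $[0,T]$. The linear propagator is diagonal and $B$ is Lipschitz on $X$, so the Picard iteration defining $u$ converges in $C([0,T];X)$ as well as in $C([0,T];H)$. Hence $B(u)+Q\psi\in L^2(0,T;X)$.

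Put $v(t)=u(T-t)$ for $t\le T$ and $v(t)=0$ for $t>T$. Since $u$ starts from rest, each coordinate of $v$ lies in $W^{2,2}$, or in $W^{1,2}$ if $\mu=0$. The function $P_\mu^-v-B(v)$ equals $Q\psi(T-\cdot)$ on $(0,T)$ and vanishes afterwards. Summing the scalar form of (4) shows that $v\in\mathcal A_\mu$, and $J_\mu(v)=\frac12\int_0^T|\psi|^2$.

Conversely, every $v\in\mathcal A_\mu$ vanishing on $[T,\infty)$ arises in this way, with $\psi(t)=Q^{-1}(P_\mu^-v-B(v))(T-t)$. So $V_\mu(x)$ is the infimum over paths of bounded support.

To remove this restriction, let $\chi_n(t)=\chi(t/n)$, where $\chi$ is smooth, has bounded support and equals $1$ near $0$. For $v\in\mathcal A_\mu$, we have $\chi_nv\to v$ and
$$
P_\mu^-(\chi_nv)=\chi_nP_\mu^-v+2\mu\chi_n'v'+(\mu\chi_n''-\chi_n')v\ \longrightarrow\ P_\mu^-v
$$
in $L^2(0,\infty;X)$. Thus $J_\mu(\chi_nv)\to J_\mu(v)$. ∎

The two lemmas show that $V_\mu(x)<\infty$ exactly when $x\in H^{1+2\beta}$.

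**The comparison.** Let $\mu,\nu\in[0,\mu_0]$, and let $v\in\mathcal A_\mu$ with $v(0)=x$. By Lemma 2, there is $\tilde v\in\mathcal A_\nu$ with
$$
P_\nu^+\tilde v=P_\mu^+v,\qquad \tilde v(0)=x,\qquad \nu\tilde v'(0)=0. \tag{6}
$$
Put
$$
w=\tilde v-v,\qquad f=P_\mu^-v,\qquad \tilde f=P_\nu^-\tilde v,\qquad K=\mu|v'(0)|_X^2 .
$$
By (6) and (3),
$$
w(0)=0,\qquad \tilde f-f=-2w',\qquad \|\tilde f\|^2=\|f\|^2-2K. \tag{7}
$$

*The paths are close.* In a fixed coordinate, put $y=v'(0)$ and $W(t)=\int_0^tw$. Integrating (6) once gives
$$
\nu w'+w+\alpha W=(\mu-\nu)v'-\mu y .
$$
Multiply by $2w=2W'$ and integrate over $[0,T]$:
$$
\begin{aligned}
\nu w(T)^2+2\int_0^Tw^2+\alpha W(T)^2
&=2(\mu-\nu)\int_0^Tv'w-2\mu yW(T)\\
&\le\int_0^Tw^2+(\mu-\nu)^2\int_0^T(v')^2+\alpha W(T)^2+\frac{\mu^2y^2}{\alpha}.
\end{aligned}
$$
Cancel, let $T\to\infty$, sum over coordinates and use (4). This gives
$$
\|w\|^2\le(\mu-\nu)^2\|f\|^2+\mu K/\alpha_1. \tag{8}
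$$

*The action increases little.* Put $b=B(v)$ and $\tilde b=B(\tilde v)$. Expanding the squares and using (7),
$$
J_\nu(\tilde v)-J_\mu(v)=-K+2\langle w',b\rangle+\big\langle\tilde b-b,\ \tfrac12(\tilde b+b)-\tilde f\big\rangle .
$$
We have $\|\tilde b-b\|\le L\|w\|$. By (4) and (7), each of $\|b\|$, $\|\tilde b\|$ and $\|\tilde f\|$ is at most $C\|f\|$. So the last term is at most $C\|w\|\|f\|$.

Since $B$ is Lipschitz, the Hilbert-valued path $b$ is absolutely continuous, with $|b'|_X\le L|v'|_X$ almost everywhere. As $w(0)=0$, integration by parts gives
$$
|\langle w',b\rangle|=|\langle w,b'\rangle|\le L\|w\|\|f\|.
$$
Now apply (8), Young's inequality and (5), in that order:
$$
\begin{aligned}
J_\nu(\tilde v)-J_\mu(v)&\le-K+C|\mu-\nu|\,\|f\|^2+C\sqrt{\mu K}\,\|f\|\\
&\le C(\mu+\nu)\|f\|^2\le C(\mu+\nu)J_\mu(v).
\end{aligned}
$$
Taking the infimum over $v$ and using Lemma 3, we obtain
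$$
V_\nu(x)\le\big(1+C(\mu+\nu)\big)V_\mu(x).
$$
Setting either mass equal to zero gives the two inequalities of Theorem 1. Taking infima over $N$ gives (2). ∎

## 3. The order $\mu$ is optimal

Take $D=(0,\pi)$, so that $\alpha_k=k^2$. Let $Q=I$ and $B(x)=\kappa x_2e_1$ with $0<\kappa<1$. This example satisfies all the hypotheses of [CS16]. Let $N=\{x:x_1=1\}$.

Let $g_k$ be the function with Laplace transform $(\mu s^2+s+\alpha_k)^{-1}$. Then $g_1*g_2=(g_1-g_2)/3$, so the first coordinate of the solution of (1) is
$$
u_1=g_1*\psi_1+\tfrac\kappa3(g_1-g_2)*\psi_2 .
$$
By Cauchy–Schwarz and its equality case,
$$
\frac1{2V_\mu(N)}=\int_0^\infty g_1^2+\frac{\kappa^2}{9}\int_0^\infty(g_1-g_2)^2 .
$$

For $\mu>0$, the function $g_k$ solves $\mu g_k''+g_k'+\alpha_kg_k=0$ with $g_k(0)=0$ and $\mu g_k'(0)=1$. Put $p=\int g_jg_k$, $q=\int g_j'g_k'$ and $r=\int g_j'g_k$. Test the equation for $g_j$ against $g_k$ and $g_k'$, and do the same with $j$ and $k$ exchanged. This gives
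$$
\mu q=\alpha_jp+r=\alpha_kp-r,\qquad 2\mu q+\mu(\alpha_k-\alpha_j)r=1 .
$$
Hence $p^{-1}=\alpha_j+\alpha_k+\frac\mu2(\alpha_j-\alpha_k)^2$. This also holds for $\mu=0$, where $g_k(t)=e^{-\alpha_kt}$. Therefore
$$
\frac1{2V_\mu(N)}=\frac12+\frac{\kappa^2}{9}\Big(\frac58-\frac4{10+9\mu}\Big).
$$
The derivative at $\mu=0$ is nonzero, so $C\mu$ in Theorem 1 cannot be replaced by $o(\mu)$.

## 4. Application to the exit problem

Cerrai and Salins combine (2) with a fixed-mass exit theorem [CS16, Theorem 9.2]. We prove that theorem too, so that the application is also independent of their lemmas. The argument restarts the process from equilibrium with the same noise. This use of exponential forgetting is familiar from large deviations for invariant measures [So]. For exit problems in other settings, see [Sa] and [GSS].

In addition to (A1) and (A2), assume the following. Both conditions follow from the assumptions of [CS16].

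* **(A3)** $\alpha_k\to\infty$, $\sum_k\lambda_k^2\alpha_k^{\delta-1}<\infty$ for some $\delta>0$, and the Lipschitz constant $\gamma_0$ of $B$ on $H$ is less than $\alpha_1$.
* **(A4)** $G\subset H$ is bounded and open, and $0\in G$. Every point of $\partial G\cap H^{1+2\beta}$ is a limit in $H^{1+2\beta}$ of points outside $\overline G$.

Let $\mathcal W$ be a cylindrical Wiener process with filtration $(\mathcal F_t)$, and let $u$ be the mild solution of
$$
\mu u''+u'+\Lambda u=B(u)+\sqrt\varepsilon\,Q\dot{\mathcal W}.
$$
The state is $z=(u,u')\in\mathcal H=H\times H^{-1}$ if $\mu>0$, and $z=u\in\mathcal H=H$ if $\mu=0$. Put $\tau=\inf\{t\ge0:u(t)\notin G\}$.

**Theorem 4.** *Let $0\le\mu\le\mu_0$ and $\gamma_0+2\mu\gamma_0^2<\alpha_1$. Fix an initial state $z_0\in\mathcal H$ for which the noiseless position stays in $G$ for all $t\ge0$. Then, as $\varepsilon\to0$,*
$$
\varepsilon\log\mathbb E\tau\to V_\mu(\partial G),\qquad \varepsilon\log\tau\to V_\mu(\partial G)\ \text{ in probability}.
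$$
*Moreover, $\mathbb P(u(\tau)\in N)\to0$ for every closed $N\subset\partial G$ with $V_\mu(N)>V_\mu(\partial G)$.*

By Theorem 1, the exit exponent is $(1+O(\mu))V(\partial G)$. The exit-place conclusion holds whenever $V(N)>(1+C\mu)^2V(\partial G)$, and hence for all small $\mu$ if $V(N)>V(\partial G)$. This is the small-mass approximation of the exit problem in [CS16], now with a rate.

### Standard facts used

We use the following facts about Gaussian measures and equations with additive noise [DZ].

**(i)** The stochastic convolution $\eta$, which is the state for $B=0$, $z_0=0$ and $\varepsilon=1$, is a continuous centered Gaussian process in $\mathcal H$. We have $\sigma^2:=\sup_t\mathbb E|\eta(t)|_{\mathcal H}^2<\infty$, and
$$
\mathbb P(|\eta(t)|_{\mathcal H}>r)\le2e^{-r^2/(4\sigma^2)}.
$$

**(ii)** On a fixed interval $[0,T]$, the solution is a Lipschitz function of $\sqrt\varepsilon\,\eta$. It therefore converges to the noiseless solution in $L^1(\Omega;C([0,T];\mathcal H))$.

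**(iii)** By the Gaussian large deviation principle and the contraction principle, the position started from rest satisfies a large deviation principle in $C([0,T];H)$. The rate of a path is the least cost $\frac12\int_0^T|\psi|^2$ of producing it in (1).

### Proof of Theorem 4

Constants may now depend on $\mu$, $G$ and $z_0$.

**Step 1: two properties of $V_\mu$.** Given $v\in\mathcal A_\mu$ with $v(0)=x$, add to it the path from Lemma 2 with $h=0$ and initial value $\bar x-x\in H^{1+2\beta}$. By (3) and (4), this changes $\sqrt{J_\mu}$ by at most $C|\bar x-x|_{1+2\beta}$. So $V_\mu$ is continuous on $H^{1+2\beta}$. The ray through $e_1$ meets $\partial G$, and (A4) now gives
$$
V_\mu(H\setminus\overline G)\le V_\mu(\partial G)<\infty. \tag{9}
$$

For closed $N\subset H$, let $N^\rho=\{x:\operatorname{dist}_H(x,N)\le\rho\}$. We claim that
$$
V_\mu(N^\rho)\uparrow V_\mu(N)\qquad\text{as }\rho\downarrow0. \tag{10}
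$$
Suppose that $J_\mu(v_n)\le a$ and $\operatorname{dist}_H(v_n(0),N)\to0$. By (4) and (5), the sequences $v_n$, $v_n'$ and $P_\mu^-v_n$ are bounded in $L^2(0,\infty;X)$. Applying (3) to time shifts bounds $v_n(t)$ uniformly in $H^{1+2\beta}$, which embeds compactly in $X$.

By Arzelà–Ascoli, a subsequence converges locally uniformly in $X$ to some $v$. Along it, $v_n'$, $P_\mu^-v_n$ and $B(v_n)$ converge weakly in $L^2$ to $v'$, $P_\mu^-v$ and $B(v)$. Hence $v\in\mathcal A_\mu$, $v(0)\in N$ and $J_\mu(v)\le a$. This proves (10).

**Step 2: forgetting the initial state.** Let $z^s$, with position $u^s$, be the solution started from rest at time $s$ and driven by the same noise. It is independent of $\mathcal F_s$, and $z^s(s+\cdot)$ has the law of $z^0$. We claim that there are $M,\omega>0$ such that
$$
|z(t)-z^s(t)|_{\mathcal H}\le Me^{-\omega(t-s)}|z(s)|_{\mathcal H},\qquad t\ge s. \tag{11}
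$$
The difference $w=u-u^s$ solves $\mu w''+w'+\Lambda w=g$ with $|g|\le\gamma_0|w|$. If $\mu=0$, Duhamel's formula and Gronwall's lemma give (11). If $\mu>0$, the quantity
$$
\Phi=|w+2\mu w'|_{-1}^2+|w|_{-1}^2+4\mu|w|^2
$$
is equivalent to $|(w,w')|_{\mathcal H}^2$. Differentiating in each coordinate, and summing in integrated form, gives
$$
\begin{aligned}
\tfrac14\Phi'&=-\mu|w'|_{-1}^2-|w|^2+(g,\,w+2\mu w')_{-1}\\
&\le-\frac\mu2|w'|_{-1}^2-\Big(1-\frac{\gamma_0+2\mu\gamma_0^2}{\alpha_1}\Big)|w|^2 .
\end{aligned}
$$
So $\Phi$ decays exponentially, which proves (11). The case $B=0$ shows that the linear semigroup also decays exponentially.

**Step 3: the upper bound.** Let $r>V_\mu(\partial G)$. By (9), some control of cost less than $r$ steers from rest to a point at distance greater than $\rho$ from $G$, for some $\rho>0$. By first waiting at $0$, we can make its duration $T$ so large that $Me^{-\omega T}\le\min(1/2,\rho/4)$. For small $\varepsilon$, (ii) and (iii) give
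$$
\mathbb E|z^0(T)|_{\mathcal H}\le1,\qquad p:=\mathbb P\big(\operatorname{dist}_H(u^0(T),G)>\rho\big)\ge e^{-r/\varepsilon}.
$$
Put $Z_j=|z(jT)|_{\mathcal H}$. By (11),
$$
\mathbb E[Z_{j+1}\mid\mathcal F_{jT}]\le\tfrac12Z_j+1,\qquad
\mathbb P(\tau>(j+1)T\mid\mathcal F_{jT})\le1-p\,\mathbf 1_{\{Z_j\le4\}} .
$$
Let $Y_j=(Z_j+2/p)\mathbf 1_{\{\tau>jT\}}$. Considering the cases $Z_j\le4$ and $Z_j>4$ separately, we get
$$
\mathbb E[Y_{j+1}\mid\mathcal F_{jT}]\le Y_j-\mathbf 1_{\{\tau>jT\}} .
$$
Taking expectations and summing over $j$,
$$
\mathbb E\tau\le T\sum_{j\ge0}\mathbb P(\tau>jT)\le T\big(|z_0|_{\mathcal H}+2e^{r/\varepsilon}\big).
$$
Hence $\limsup_{\varepsilon\to0}\varepsilon\log\mathbb E\tau\le V_\mu(\partial G)$. By Markov's inequality,
$$
\mathbb P(\tau>e^{r/\varepsilon})\to0\qquad\text{for every }r>V_\mu(\partial G). \tag{12}
$$

**Step 4: the lower bound and the exit place.** Let $N\subset\partial G$ be closed, and let $r<a<V_\mu(N)$. Before time $\tau$, the term $B(u)$ is bounded. Duhamel's formula therefore gives $|z(s)|_{\mathcal H}\le C+\sqrt\varepsilon\,|\eta(s)|_{\mathcal H}$ on $\{\tau>s\}$. By (i), there is $R$ such that
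$$
\mathbb P(\tau>s,\ |z(s)|_{\mathcal H}>R)\le2e^{-a/\varepsilon}\qquad\text{for all }s\ge0,\ \varepsilon>0 .
$$
Use (10) to choose $\rho>0$ with $V_\mu(N^\rho)>a$. Then choose $T>0$ with $Me^{-\omega T}R\le\rho$.

Suppose that $u(\tau)\in N$, $s+T<\tau\le s+2T$ and $|z(s)|_{\mathcal H}\le R$. By (11), $u^s$ meets $N^\rho$ during $[s,s+2T]$. By (iii), this last event has probability at most $e^{-a/\varepsilon}$ for small $\varepsilon$, and its probability does not depend on $s$. Summing over $s=0,T,2T,\dots$ gives
$$
\mathbb P\big(u(\tau)\in N,\ \tau\le e^{r/\varepsilon}\big)\le\mathbb P(\tau\le T)+\frac3T\,e^{(r-a)/\varepsilon}.
$$
On $[0,T]$, the noiseless position stays a positive distance from $\partial G$, so $\mathbb P(\tau\le T)\to0$ by (ii). Thus
$$
\mathbb P\big(u(\tau)\in N,\ \tau\le e^{r/\varepsilon}\big)\to0\qquad\text{for every }r<V_\mu(N). \tag{13}
$$

With $N=\partial G$, (13) gives the lower bound on $\tau$ in probability, and hence the lower bound on $\mathbb E\tau$. If $V_\mu(N)>V_\mu(\partial G)$, choose $r$ strictly between these values. Adding (12) and (13) gives $\mathbb P(u(\tau)\in N)\to0$. ∎
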